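\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\f}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[teor]{Definition}
\newtheorem{rema}[teor]{Remark}
\numberwithin{equation}{section}

\title[Semi-Riemannian manifolds with $\n^kR=0$]{Structure of higher-order symmetric spaces\\ of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cartan's local and global theory of symmetric spaces is extended to semi-Riemannian manifolds with $\n\n R=0$, in every signature. Their germs correspond to the solutions of an explicit system of quadratic equations, and each germ fibers canonically over a semisimple symmetric space $B$. The germ extends to a complete manifold if and only if a period group, which is a quotient of $\pi_2(B)$, acts freely and properly discontinuously on the model fiber. This always happens in index at most two. In contrast with the symmetric case, it fails for some germs in every index at least five. Two further results hold for $\n^kR=0$ with any $k$ and any signature. The homotopy types of the complete simply connected spaces, $k\ge2$, are exactly those of the simply connected principal torus bundles over compact simply connected Riemannian symmetric spaces. Every compact complete space is locally homogeneous. Compact examples with $\n\n R=0\neq\n R$ exist from index two on.
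\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

The classical theory of the equation $\n R=0$ rests on three facts, valid in any signature. A germ is determined by its curvature tensor at one point, which is subject only to the first Bianchi identity and to $R(X,Y)\cdot R=0$. Every germ extends to a unique complete simply connected space. This space is homogeneous, and it is a vector bundle over a compact Riemannian symmetric space (see \cite{Koh,Lo}). The present article asks what remains of these facts for the \emph{$k$th-symmetric spaces}, defined by
\begin{equation}\label{e1}
\n^kR=0 .
\end{equation}
Such a space is \emph{proper} if $\n^{k-1}R\ne0$.

For Riemannian metrics, \eqref{e1} implies $\n R=0$ \cite{NO,Ta}. For Lorentzian metrics and $k=2$, Senovilla \cite{Se1} found a parallel lightlike vector field in the proper case. Blanco, S\'anchez and Senovilla \cite{BSS} then proved that a proper space is locally the product of a Riemannian symmetric space and a plane wave with affine profile, and that this holds globally if the space is complete and simply connected. A holonomy approach is due to Alekseevsky and Galaev \cite{AG}, and Galaev \cite{Ga} settled the Lorentzian case $k=3$. In higher index many examples are available \cite{GN,Se2}, but we are not aware of a published structure theory, even for $k=2$.

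Among the problems raised in \cite{BSS} are the study of index greater than one, the relation between \eqref{e1} and actual isometries, and the existence of compact spaces. For the first one, a list of metrics like that of \cite{BSS} cannot be expected: symmetric spaces themselves have been listed only in low index \cite{CW,CP,KO}. What can be asked for is a theory in the sense of Cartan. Our main result provides it.

\begin{teor}\label{A}
Let $V=\R^{p,q}$.
\begin{enumerate}
\item Germs of 2nd-symmetric spaces of signature $(p,q)$ correspond bijectively to the $O(V)$-orbits of pairs $(R,Q)$ of the following kind. $R$ is an algebraic curvature tensor, $Z\mapsto Q_Z$ is a linear family of such tensors satisfying the second Bianchi identity, and for all $X,Y,Z\in V$
\begin{equation}\label{e2}
(R+Q_Z)(X,Y)\cdot(R+Q_Z)=0,\qquad (R+Q_Z)(X,Y)\cdot Q=0 .
\end{equation}
\item Each germ has a canonical affine submersion onto a germ of a simply connected semisimple symmetric space $B$ (possibly a point). The fibers are totally geodesic and have unipotent holonomy. The germ determines an action of $\pi_2(B)$ on $\R^d$, $d=p+q-\dim B$. Its image $\Pi$ is called the \emph{period group}.
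\item The germ extends to a complete 2nd-symmetric space if and only if $\Pi$ acts freely and properly discontinuously. In that case the simply connected complete extension is unique, and it is a fiber bundle over $B$ with fiber $\R^d/\Pi$. Two pairs give the same extension if and only if they are related by $O(V)$ and the substitutions $R\mapsto R+Q_Z$.
\item If $\min(p,q)\le2$, every germ extends. If $\min(p,q)\ge5$, some germ does not.
\end{enumerate}
\end{teor}

Thus Cartan's extension theorem holds in the first signature beyond the Lorentzian one, but it is false in general. For larger $k$ it fails earlier: Proposition \ref{noext} gives a 5th-symmetric germ of signature $(3,4)$ with no complete extension. Part (1) and the uniqueness in (3) are proved for all $k$ (Theorem \ref{germs}). So are the next two results.

\begin{teor}\label{B}
A complete simply connected $k$th-symmetric space, of any order and signature, is homotopy equivalent to one of the orbits of its isometry group. It has the homotopy type of a principal torus bundle over a compact simply connected Riemannian symmetric space. Conversely, the total space of any such bundle, if simply connected, is homotopy equivalent to a complete 2nd-symmetric space.
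\end{teor}

\begin{teor}\label{C}
A compact complete $k$th-symmetric space, of any order and signature, is locally homogeneous. Compact complete proper 2nd-symmetric spaces exist in every signature $(p,q)$ with $\min(p,q)\ge2$ and $p+q\ge6$.
\end{teor}

Theorem \ref{C} gives a precise form to the obstruction to compactness that was anticipated in \cite{BSS}. The proper Lorentzian spaces found there are not locally homogeneous, so they have no compact complete quotients.

The proofs start from one observation. Under parallel transport, the tuple $(R,\n R,\dots,\n^{k-1}R)$ moves along an orbit $\mc O$ of a \emph{unipotent} group. Since $\mc O$ is contractible, the structure equations can be integrated on a principal bundle over $\mc O$. Since the group is unipotent, a maximal reductive subgroup of the structure group fixes a point of $\mc O$. At that point the Killing algebra is close to that of a symmetric space: its semisimple quotient carries an involution. This gives Theorems \ref{B} and \ref{C}. For $k=2$ the involution yields the base $B$, and the only obstruction to a complete manifold is carried by the 2-spheres of $B$.

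Several ideas come from elsewhere. The treatment of structure equations by Lie algebroids, and of global obstructions as monodromy, is due to Bryant \cite{Br} and to Fernandes and Struchiner \cite{FS}. The irrational example in Proposition \ref{noext} imitates Kowalski's locally homogeneous spaces with no homogeneous model \cite{Ko}. The use of a closed orbit in Theorem \ref{C} follows the argument of Goldman and Hirsch for affine manifolds \cite{GH}. The compact examples are indefinite analogues of compact Lorentzian plane waves, for which see \cite{HKMZ}.

\subsection{Outline of the paper}
Section \ref{s2} fixes the notation. Section \ref{s3} collects the classical results that we use (Subsection \ref{s31}), describes $k$th-symmetric germs algebraically (Subsection \ref{s32}) and constructs all the examples (Subsections \ref{s33} and \ref{s34}). Section \ref{s4} studies complete spaces of any order and proves Theorems \ref{B} and \ref{C}. Section \ref{s5} is devoted to $k=2$. The base $B$ is found in Subsection \ref{s51}, the period group in Subsection \ref{s52}, and Theorem \ref{A} is proved in Subsection \ref{s53}.

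\medskip
Three questions remain open. We do not know whether every 2nd-symmetric germ of index $3$ or $4$ extends. For $k\geq3$ we have no necessary and sufficient condition for extension, because the argument of Subsection \ref{s51} is special to $k=2$. Finally, we do not know whether completeness is needed in Theorem \ref{C}.

\section{Notation and conventions}\label{s2}

Semi-Riemannian manifolds are smooth and connected, and ``complete'' means geodesically complete. We put $V=\R^{p,q}$, with scalar product $\la\,,\ra$, and call $\min(p,q)$ the index. The action of $\f{so}(V)$ on tensors is written with a dot. The curvature is $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$. In $\n^jR$, the first argument is the last derivative taken.

$O(M)$ is the bundle of orthonormal frames $V\to T_xM$, with canonical form $\theta$ and connection form $\omega$. Tensor fields are viewed as equivariant functions on $O(M)$. For $\xi=(X,A)\in V\oplus\f{so}(V)$, let $E_\xi=E_X+E_A$ be the vector field with $\theta(E_\xi)=X$ and $\omega(E_\xi)=A$. For $\eta=(Y,A')$ the structure equations read
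\begin{equation}\label{str}
[E_\xi,E_\eta]=E_{(AY-A'X,\ [A,A']-R(X,Y))}.
\end{equation}

Lie algebras are denoted by the gothic letters of their groups, and $H_0$ is the identity component of $H$. ``Algebraic'' means real linear algebraic.

\section{Locally symmetric versus $k$th-symmetric manifolds}\label{s3}

\subsection{Classical results}\label{s31}
We shall use the following facts.

\smallskip\noindent
\textbf{(F1)} \emph{Cartan--Ambrose--Hicks theorem} \cite[Ch.~1]{Wo}. Suppose that a linear isometry $T_xM\to T_{x'}M'$ matches the curvature tensors after parallel transport along corresponding broken geodesics. Then it is the differential of a local isometry. If $M$ and $M'$ are complete and simply connected, it is the differential of a global one.

\smallskip\noindent
\textbf{(F2)} \emph{Lie triple systems} \cite{Li,Be,Koh}. Let $R:\Lambda^2V\to\End V$ satisfy the first Bianchi identity and $R(X,Y)\cdot R=0$, and let $\f d$ be the span of its values. Then $\f d\oplus V$ is a Lie algebra with $[X,Y]=-R(X,Y)$. The intersection $V_{\rad}$ of its radical with $V$ is the \emph{radical} of $R$, and $R$ induces a semisimple triple system on $V/V_{\rad}$. The kernel of $\f d$ on $V/V_{\rad}$ is spanned by $R(V_{\rad},V)$ and consists of nilpotent endomorphisms.

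A semisimple triple system has no $X\ne0$ with $R(X,\cdot)=0$. All its derivations lie in $\f d$, and $\f d$ acts completely reducibly and without nonzero fixed vectors. Over $\R$ or $\mathbb C$ the system is a sum of irreducible factors $\f p_j$, with $\f d=\bigoplus\f d_j$. Each $\f p_j$ is either an irreducible $\f d_j$-module, or the sum of two irreducible modules on which a central element of $\f d_j$ acts as $+1$ and $-1$.

\smallskip\noindent
\textbf{(F3)} \emph{Algebraic groups.} An algebraic group is a semidirect product $S\ltimes U$ with $S$ reductive and $U$ unipotent, and every reductive subgroup is conjugate into $S$ by an element of $U$ \cite{Mo2}. Algebraic representations of $S$ are completely reducible, and $U$ acts trivially on the composition factors of those of $S\ltimes U$. Orbits of unipotent groups in linear representations are closed \cite{Ro} and diffeomorphic to Euclidean spaces. A reductive algebraic subalgebra of a complex semisimple Lie algebra is preserved by the conjugation of some compact real form \cite{Mo1}. We also use this consequence of Engel's theorem: an ideal acting by nilpotent endomorphisms on a completely reducible module acts trivially.

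\smallskip\noindent
\textbf{(F4)} \emph{Lie algebroids} \cite{Ma}. A transitive Lie algebroid over a contractible manifold $\mc O$ is isomorphic to the trivial one $T\mc O\times\f g$, where $\f g$ is the kernel of the anchor at a point.

\subsection{Characterization by curvature jets}\label{s32}
Fix $k$ and put
\[
W=\bigoplus_{j=0}^{k-1}(V^*)^{\otimes j}\otimes\Lambda^2V^*\otimes\f{so}(V).
\]
For $w=(w_0,\dots,w_{k-1})\in W$ and $X\in V$, define $(\delta_Xw)_j=w_{j+1}(X,\cdot)$, where $w_k=0$. The operators $\delta_X$ generate a Lie algebra $\f n$ of nilpotent endomorphisms. The unipotent group $N=\exp\f n$ is normalized by $O(V)$. For $\xi=(X,A)$ and $\eta=(Y,A')$ put
\[
\rho(\xi)=\delta_X-A\in\End W,\qquad [\xi,\eta]_w=\big(AY-A'X,\ [A,A']-w_0(X,Y)\big).
\]
If $M$ is $k$th-symmetric, the map $J=(R,\n R,\dots,\n^{k-1}R):O(M)\to W$ satisfies
\begin{equation}\label{dJ}
E_\xi J=\rho(\xi)J .
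\end{equation}
In particular, along a horizontal curve $J$ stays in one $N$-orbit.

\begin{defn}
An element of $W$ is \emph{admissible} if every $w$ in its $N$-orbit satisfies
\begin{equation}\label{adm}
\sum_{\rm cyc}w_0(X,Y)Z=0,\qquad \sum_{\rm cyc}(\delta_Xw)_0(Y,Z)=0,\qquad [\delta_X,\delta_Y]w+w_0(X,Y)\cdot w=0 .
\end{equation}
\end{defn}

These are the Bianchi and Ricci identities. The admissible elements form an algebraic set defined by equations of degree at most two. For $k=2$, the $N$-orbit of $(R,Q)$ consists of the pairs $(R+Q_Z,Q)$, and admissibility is the condition in Theorem \ref{A}(1). The last equation in \eqref{adm} gives
\begin{equation}\label{anc}
\rho([\xi,\eta]_w)w=-[\rho(\xi),\rho(\eta)]w .
\end{equation}

Let $\mc O$ be the $N$-orbit of an admissible element, and let
\[
H=\{a\in O(V): a\mc O=\mc O\}.
\]

\begin{lema}\label{levi}
$H$ is an algebraic group. For all $w\in\mc O$ we have $\f h=\{A:A\cdot w\in\f nw\}$ and $w_0(X,Y)\in\f h$. There is a Levi decomposition $H=S\ltimes U$ in which $S$ fixes a point $o\in\mc O$.
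\end{lema}

\begin{proof}
$H$ is the projection to $O(V)$ of the stabilizer of $w$ in $N\rtimes O(V)$. This gives the formula for $\f h$, and then $w_0(X,Y)\in\f h$ by \eqref{adm}. By (F3), a Levi subgroup of that stabilizer is conjugate into $O(V)$ by an element of $N$. The conjugate $S$ fixes a point $o\in Nw$, and it is a Levi subgroup of $H$.
\end{proof}

From now on $S$, $U$ and $o$ are fixed, and we put
\[
\f e=V\oplus\f h,\qquad \f g=\{\xi\in\f e:\rho(\xi)o=0\}.
\]
Note that $\f s\subset\f g$.

\begin{prop}\label{Ptilde}
$(\f g,[\,,]_o)$ is a Lie algebra. Let $G$ be its simply connected group. The manifold $\wt P=\mc O\times G$ carries an absolute parallelism by complete vector fields $E_\xi$, $\xi\in\f e$, with the following properties. It is invariant under the left action of $G$. The projection $J:\wt P\to\mc O$ satisfies \eqref{dJ}, and \eqref{str} holds with $R=J_0$. At $p_0=(o,e)$, the field $E_\xi$ with $\xi\in\f g$ agrees with the generator of the action of $\exp t\xi$.
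\end{prop}

\begin{proof}
On the bundle $\mc A=\mc O\times\f e$, give the constant sections the anchor $\rho(\xi)w$ and the bracket $[\xi,\eta]_w$. By \eqref{anc} the anchor preserves brackets. When one of three entries lies in $\f h$, the Jacobi identity follows from the $H$-equivariance of $w\mapsto w_0$. When all three lie in $V$, it is the pair of Bianchi identities in \eqref{adm}. So $\mc A$ is a Lie algebroid. It is transitive, because the iterated brackets of the fields $\delta_Xw$ span $\f nw=T_w\mc O$.

By (F4), $\mc A\cong T\mc O\times\f g$, and we may take the isomorphism to be the identity on $\f g$ at $o$. Thus the sections of $\mc A$ are the $G$-invariant vector fields on $\mc O\times G$. Let $E_\xi$ correspond to the constant section $\xi$. It is complete, being an invariant lift of a linear vector field.
\end{proof}

We write $(\theta,\omega)$ also for the coframe of $\wt P$ dual to the $E_\xi$. The fields $E_A$, $A\in\f h$, integrate to a right action of the universal cover $\wt H=\wt S\ltimes U$ of $H_0$. It commutes with $G$, and $a\in\wt H$ pulls $\theta$ back to $a^{-1}\theta$.

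\begin{teor}\label{germs}
\begin{enumerate}
\item The map $J$ induces a bijection between germs of $k$th-symmetric spaces and $O(V)$-orbits of admissible elements.
\item If $M$ is $k$th-symmetric and $\mc O$ is the $N$-orbit of a value of $J$, then $P=J^{-1}(\mc O)$ is a principal $H$-subbundle of $O(M)$ to which the connection reduces. If $M$ is complete, $J:P\to\mc O$ is a fiber bundle.
\item A complete simply connected $k$th-symmetric space $M$ is determined by the $N\rtimes O(V)$-orbit of $J$. Its local isometries extend globally. Its isometry group has Lie algebra $\f g$ and acts simply transitively on the fibers of $J$. The universal cover of a component of $P$ is $\wt P$.
\end{enumerate}
\end{teor}

\begin{proof}
We begin with (2). The holonomy bundle through a frame with $J\in\mc O$ lies in $P$, and each fiber of $P\to M$ is one $H$-orbit. So $P$ is the extension of the holonomy bundle by $H$. The brackets of the fields $E_X$ are tangent to $P$, so $J:P\to\mc O$ is a submersion. If $M$ is complete, the fields $E_X$ and $E_A$ are complete and project to fields spanning $T\mc O$. Their flows show that $J$ is onto and provide local trivializations.

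(1) The identities \eqref{adm} hold on the open set $J(P)\subset\mc O$, hence on $\mc O$ by analyticity. So the values of $J$ are admissible. Along a broken geodesic with velocities $X_1,\dots,X_m$ in a parallel frame, $J$ changes by $e^{\delta_{X_m}}\cdots e^{\delta_{X_1}}$. By (F1), one value of $J$ therefore determines the germ.

Conversely, take a small submanifold of $\wt P$ transverse to the $\f h$-orbits and of complementary dimension. On it $\theta$ is a coframe. By \eqref{str}, the metric $\la\theta,\theta\ra$ has connection form $\omega$ and curvature $J_0$. By \eqref{dJ}, $\n^jR=J_j$ for $j<k$ and $\n^kR=0$. This realizes every point of $\mc O$.

(3) The first two claims and the simple transitivity follow from (F1) and the surjectivity of $J:P\to\mc O$. The fields $E_\xi$, $\xi\in\f g$, are tangent to $J^{-1}(o)$, and they are the left-invariant fields of the isometry group. A component of $P$ is thus a principal bundle over $\mc O$, and its Atiyah algebroid is $\mc A$. Its universal cover is a principal $G$-bundle with the same algebroid. The flat connection given by $\mc A\cong T\mc O\times\f g$ identifies that cover with $\wt P$.
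\end{proof}

\subsection{Twisted cotangent bundles}\label{s33}
Let $B$ be a Riemannian symmetric space, and let $g^*$ be the Riemannian extension of its connection to $T^*B$ \cite{PW}. This neutral metric is locally symmetric. The fibers are tangent to a parallel isotropic distribution $\mc N\cong T^*B$, the projection to $B$ is affine, and the geodesic equation is linear in the fiber variable. Consequently, the curvature $R^*$ with one argument in $\mc N$ is the contraction of that argument with the pullback of the curvature of $B$.

Let $\sigma^i=da^i$ be parallel 2-forms on $B$, with local potentials $a^i$. Let $z_i$ be commuting Killing fields of a scalar product space $\mathbb E$, with linear parts $\nu_i$. On an open subset of $T^*B\times\mathbb E$ consider
\begin{equation}\label{tw}
g=g^*+\la\eta,\eta\ra,\qquad \eta=dy+\textstyle\sum_i a^i z_i(y).
\end{equation}
We need two cases:
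\begin{itemize}
\item[(I)] $\mathbb E=\R^{m,m}$ with metric $2\sum dv_i\,dt_i$, and $z_i=\partial_{v_i}$;
\item[(II)] $\mathbb E=\R^{1,2}$ with metric $2du\,dv+dx^2$, and a single field $z=u\partial_x-x\partial_v$.
\end{itemize}

\begin{prop}\label{twsym}
The metric \eqref{tw} is 2nd-symmetric in case {\rm(I)} and 5th-symmetric in case {\rm(II)}.
\end{prop}

\begin{proof}
Split the tangent bundle as $\ker\eta\oplus\mathbb E$. Let $\n^0$ be the sum of the pullback of the connection of $g^*$ and of $d+\sum a^i\nu_i$. This is a metric connection, with torsion $\tau=\sum\sigma^i\otimes z_i$ and curvature $R^*+\sum\sigma^i\otimes\nu_i$. The tensors $R^*$, $\sigma^i$ and $\nu_i$ are $\n^0$-parallel, and $\n^0z_i=\nu_i$. Put $\zeta_i=g(z_i,\cdot)$. The Levi-Civita connection is $\n=\n^0+C$, where
\[
2g(C_XY,Z)=\textstyle\sum_i\big(-\sigma^i(X,Y)\zeta_i(Z)+\sigma^i(Y,Z)\zeta_i(X)-\sigma^i(Z,X)\zeta_i(Y)\big).
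\]
So $C_XY$ is the sum of $-\tau(X,Y)/2$ and a vector in $\mc N$.

Regard all tensors as covariant, and call \emph{basic} the pullbacks of parallel tensors of $B$. For tensors $T_1,T_2,\dots$ write $[T_1,T_2,\dots]$ for any sum of terms $T_j\otimes(\text{basic})$ with permuted arguments. Basic tensors are $\n$-parallel, and $\n R^*=C\cdot R^*=[\zeta_i]$. The curvature of $\n$ is that of $\n^0$ plus
\[
(\n^0_XC)_Y-(\n^0_YC)_X+C_{\tau(X,Y)}+[C_X,C_Y].
\]
Hence $R=R^*+[\nu_i,\ g(z_i,z_j)]$.

In case (I), $\nu_i=0$, $g(z_i,z_j)=0$, and $\zeta_i=dt_i$ is parallel. So $R=R^*$ and $\n\n R=0$.

In case (II), $g(z,z)=u^2$, the form $du$ is parallel, $\n\nu=[u\,du]$ and $\n\zeta=[\nu,u^2]$. Give weight $0$ to parallel tensors and weights $1,2,3,4$ to $u,\nu,\zeta,R^*$. Each derivative lowers the weight, and $R$ has weight at most $4$. So $\n^5R=0$.
\end{proof}

\begin{prop}\label{torus}
Let $\mc E\to B$ be a principal $T^m$-bundle over a compact Riemannian symmetric space. Then $\mc E$ is homotopy equivalent to a complete 2nd-symmetric space.
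\end{prop}

\begin{proof}
Choose a connection $(\vartheta^i)$ whose curvature forms $\sigma^i$ are harmonic, hence parallel. On $(T^*B\times_B\mc E)\times\R^m$ take $g=g^*+2\sum\vartheta^idt_i$. Locally this is case (I).

Along a geodesic $\gamma$, the numbers $\vartheta^i(\gamma')$ and $dt_i(\gamma')$ are constant. The vector $C_{\gamma'}\gamma'$ lies in $\mc N$, and it depends only on these constants and on the velocity of the projection of $\gamma$ to $B$. So that projection is a geodesic, and the fiber variable of $T^*B$ solves an inhomogeneous linear equation. Hence $g$ is complete.
\end{proof}

\begin{prop}\label{noext}
Let $\sigma$ be the area form of the unit sphere. The following germs, and their products with flat spaces, extend to no complete $k$th-symmetric space:
\begin{enumerate}
\item case {\rm(I)} with $m=1$, $B=S^2\times S^2$ and the form $\sigma_1+\alpha\sigma_2$, $\alpha$ irrational (signature $(5,5)$);
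\item case {\rm(II)} with $B=S^2$ and the form $\sigma$ (signature $(3,4)$).
\end{enumerate}
\end{prop}

\begin{proof}
Consider first $B=S^2$. For a Killing field $K$ of $S^2$, let $\mu_K$ be the function of mean zero with $d\mu_K=-\iota_K\sigma$, and let $K^*$ be the natural lift of $K$ to $T^*B$. Put
\[
\wh K=K^*-(a(K)-\mu_K)\,z .
\]
Since $\mc L_Ka=d(a(K)-\mu_K)$, the field $\wh K$ preserves \eqref{tw}. A computation shows that $[\wh K_1,\wh K_2]$ differs from the lift of $[K_1,K_2]$ by $\pm(\mu_{[K_1,K_2]}-\sigma(K_1,K_2))z$. The coefficient is constant and has mean zero, so it vanishes. Thus the fields $\wh K$ form a copy of $\f{su}(2)$.

Let $K$ be the rotation of period $2\pi$ about a point $b$, and choose $a$ invariant under $K$. Then $\wh K=K^*\pm z$, and $K^*$ is a Killing field commuting with $z$.

Suppose that a complete extension $M$ exists. We may take it simply connected. By Theorem \ref{germs}, it contains the germ at $(b,0,0)$, and all these Killing fields extend to one-parameter groups of isometries of $M$. The copy of $\f{su}(2)$ integrates to an action of $SU(2)$, so $\exp(4\pi\wh K)=1$. Also $\exp(2\pi K^*)=1$, since this isometry fixes $(b,0,0)$ with trivial differential. Therefore $\exp(4\pi z)=1$.

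In (2) this is impossible, because $z$ vanishes at $(b,0,0)$ and has a nonzero nilpotent derivative there. In (1) the same argument, applied to each sphere, gives $\exp(4\pi z)=\exp(4\pi\alpha z)=1$. Then the periods of $z$ are dense, so $z=0$, which is false. A flat factor changes nothing in the argument.
\end{proof}

\subsection{Compact plane waves}\label{s34}
Let $\Omega$ be a skew-adjoint and $\Sigma$ a self-adjoint endomorphism of a scalar product space $\mathbb E$. Put $\Theta=\Sigma+\Omega$, and on $\R^2\times\mathbb E$ consider
\[
g=2du\,dv+\la dx+\Theta x\,du,\ dx+\Theta x\,du\ra .
\]
In the coordinates $y=e^{u\Omega}x$ and $v'=v+\frac12\la\Sigma x,x\ra$ this is the plane wave
\[
2du\,dv'+\la A(u)y,y\ra du^2+\la dy,dy\ra,\qquad A(u)=e^{u\Omega}\big(\Sigma^2-[\Omega,\Sigma]\big)e^{-u\Omega}.
\]
It is complete, and the components of $\n^jR$ are those of the $j$th derivative of $A$.

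The translations in $u$ and $v$, and the maps $x\mapsto x+e^{-u\Theta}b$, are isometries. Suppose that $e^\Theta$ preserves a lattice of $\mathbb E$. Then the maps with $b$ in the lattice and the unit translations in $u$ and $v$ generate a group acting freely, properly and cocompactly.

\begin{prop}\label{compex}
There are compact complete proper 2nd-symmetric spaces of signatures $(2,4)$ and $(3,3)$.
\end{prop}

\begin{proof}
In both examples $\mathbb E$ has a basis $e_1,\dots,e_4$. Products and images that are not listed are zero.

For $(2,4)$, let $\la e_1,e_2\ra=\la e_3,e_3\ra=\la e_4,e_4\ra=1$ and $e^\mu+e^{-\mu}=3$. Put
\[
\Omega e_2=e_3,\quad \Omega e_3=-e_1,\qquad \Sigma e_1=\mu e_1,\quad \Sigma e_2=\mu e_2+\tfrac1{2\mu}e_1,\quad\Sigma e_3=-\mu e_3,\quad \Sigma e_4=-\mu e_4 .
\]
Then $A'(0)$ is the map $e_2\mapsto4\mu e_1$, which commutes with $\Omega$. So $A$ is affine and not constant. The vectors $e_1$, $e_2+e_3/2\mu$, $e_3+e_1/2\mu$, $e_4$ are eigenvectors of $\Theta$ with eigenvalues $\mu,\mu,-\mu,-\mu$. Hence $e^\Theta$ is conjugate to an element of $SL(4,\mathbb Z)$.

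For $(3,3)$, let $\la e_1,e_4\ra=\la e_2,e_3\ra=1$, and put $\Omega e_2=e_1$, $\Omega e_4=-e_3$, $\Sigma e_3=e_2$. Then $A'(0)$ is the map $e_4\mapsto-2e_1$, which commutes with $\Omega$. The matrix $e^\Theta$ is rational and unipotent, so it preserves a lattice.
\end{proof}

\section{Complete $k$th-symmetric spaces}\label{s4}

\subsection{The core}
Let $M$ be complete and $k$th-symmetric. Since $S$ fixes $o$, the orbit $Ho=Uo$ is closed in $\mc O$ and contractible. We call
\[
M_o=J^{-1}(Ho)/H
\]
the \emph{core} of $M$ associated with $o$.

\begin{prop}\label{core}
$M_o$ is a closed submanifold, and the inclusion $M_o\subset M$ is a homotopy equivalence. Any two points of $M_o$ have isometric neighborhoods in $M$. If $M$ is simply connected, then $M_o=G/K$, where $K$ is a closed connected subgroup with Lie algebra $\f k=\f s\oplus\f u_o$ and $\f u_o=\{A\in\f u:A\cdot o=0\}$.
\end{prop}

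\begin{proof}
$J:P\to\mc O$ is a fiber bundle, and $Ho\subset\mc O$ are both contractible. So $J^{-1}(Ho)$ is a closed submanifold whose inclusion in $P$ is an $H$-equivariant homotopy equivalence. Both spaces are principal $H$-bundles, so the induced map of the bases is a homotopy equivalence too.

The points of $M_o$ are those with a frame at which $J=o$. The remaining claims therefore follow from Theorem \ref{germs}. The group $K$ is connected because $M_o$ is simply connected.
\end{proof}

\begin{rema}
The group $H$ contains the holonomy group. By (F3) and Theorem \ref{germs}, every reductive subgroup of $H$ is conjugate to a group of germs of isometries that fix a point of the core. In this sense the reductive part of the holonomy always consists of actual symmetries, as it does in a symmetric space.
\end{rema}

\subsection{The semisimple quotient of the Killing algebra}
Put $\f m=\{(X,A)\in\f g:A\in\f u\}$. Then $\f g=\f s\oplus\f m$ as $S$-modules. Let $\kappa$ be the Killing form of $\f g$.

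\begin{lema}\label{trace}
\begin{enumerate}
\item There is a chain of $S$-submodules $\f m=\f m_0\supset\f m_1\supset\dots\supset\f m_l=0$ with $[\f m_i,\f m_i]\subset\f s+\f m_{i+1}$.
\item $\kappa(\f k,\f m)=0$. In particular, $\f u_o\subset\rad\f g$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Let $V_0=V$, $V_{i+1}=\f uV_i$ and $\f m_i=\{(X,A)\in\f m:X\in V_i\}$. The $V$-component $AY-A'X$ of a bracket of two elements of $\f m_i$ lies in $V_{i+1}$. When $V_i=0$ we have $\f m_i=\f u_o$, and we continue with its derived series.

(2) For $\xi\in\f g$, let $D_\xi=[\xi,\cdot]_o\in\End\f e$. The map $\eta\mapsto\rho(\eta)o$ identifies $\f e/\f g$ with $T_o\mc O$. By \eqref{anc}, $D_\xi$ induces $-\rho(\xi)$ on this quotient. Hence
\[
\kappa(x,\xi)=\tr_{\f e}(D_xD_\xi)-\tr_{T_o\mc O}\big(\rho(x)\rho(\xi)\big).
\]
Take $x\in\f k$ and $\xi=(X,A)\in\f m$. Then $\rho(\xi)\in\f n+\f u$ kills the composition factors of the $N\rtimes H$-module $W$. So $\rho(x)\rho(\xi)$ is nilpotent, and the second trace vanishes.

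The operator $D_x$ preserves $V$ and $\f h$, and the diagonal blocks of $D_\xi$ are $A$ and $\ad A$. So the first trace is $\tr_V(xA)+\tr_{\f h}(\ad x\ad A)$, which vanishes because $A\in\f u$.

Finally, $\f u_o\subset\f k\cap\f m$ is orthogonal to $\f m$ and to $\f s$. It lies in $\ker\kappa\subset\rad\f g$.
\end{proof}

Let $\f l=\f g/\rad\f g$, and let $\bar{\f s}$ be the image of $\f s$ in $\f l$. Let $\f c$ be the centralizer of $\bar{\f s}$ in $\f l$, and put $\f s^+=\bar{\f s}+\f c$. Let $\f p$ be the image of $[\f s,\f m]$.

\begin{prop}\label{invol}
$\f c$ is abelian, and $\f l=\f s^+\oplus\f p$ is the eigenspace decomposition of an involution.
\end{prop}

\begin{proof}
All the $\f s$-modules involved are completely reducible. Let a superscript $\f s$ denote invariants. The algebra $\f g^{\f s}=\f z(\f s)\oplus\f m^{\f s}$ maps onto $\f c$. It is solvable by Lemma \ref{trace}(1), since $\f z(\f s)$ is central in it. On the other hand $\f c$ is reductive, being the centralizer of a reductive algebraic subalgebra. So $\f c$ is abelian. From $\f m=\f m^{\f s}\oplus[\f s,\f m]$ we get $\f l=\f s^++\f p$.

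Restricting $\kappa$ to a Levi subalgebra gives a form $\beta$ on $\f l$, which is the trace form of a faithful representation. We have $\kappa(x,y)=\beta(\bar x,\bar y)$ whenever $y\in[\f g,\f g]$. So $\beta(\bar{\f s},\f p)=0$ by Lemma \ref{trace}(2). Also $\beta(\f c,\f p)=0$, since $\f p=[\bar{\f s},\f p]$. As $\beta$ is nondegenerate, $\f p$ is the orthogonal complement of $\f s^+$, the sum is direct, and $[\f s^+,\f p]\subset\f p$.

Let $\tau:\Lambda^2\f p\to\f p$ be the $\f p$-component of the bracket, and let $\f p'$ be its image. It remains to prove that $\f p'=0$. By (F3), the complexifications of $\bar{\f s}$, $\f s^+$ and $\f p$ are preserved by the conjugation of a compact real form of $\f l_{\mathbb C}$. On that form $\beta$ is definite. Since $\beta(\tau(x,y),z)$ is alternating, the kernel of $\tau$ is the orthogonal complement of its image. Hence $\f p=\ker\tau\oplus\f p'$, and
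\[
\tau(\f p',\f p')=\f p'.
\]

Suppose that the image of $[\f s,\f m_i]$ contains $\f p'$, as it does for $i=0$. Brackets of elements of $[\f s,\f m_i]$ lie in $\f s+\f m_{i+1}^{\f s}+[\f s,\f m_{i+1}]$, and the first two summands map into $\f s^+$. So the image of $[\f s,\f m_{i+1}]$ contains $\tau(\f p',\f p')=\f p'$. By induction, $\f p'=0$.
\end{proof}

\subsection{Proof of Theorems \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{core}, $M$ is homotopy equivalent to the orbit $G/K$. Let $L$ be the simply connected group of $\f l$. Let $S^+\subset L$ be the identity component of the fixed group of the involution, and let $G^+$ be its preimage in $G$. By Lemma \ref{trace}(2), $K\subset G^+$.

A Cartan involution commuting with the given one provides maximal compact subgroups $S_c^+\subset S^+$ and $L_c\subset L$ such that $L_c/S_c^+$ is a compact simply connected symmetric space. The kernel of $G\to L$ is simply connected and solvable. So these groups lift isomorphically to maximal compact subgroups of $G^+$ and $G$, which we denote by the same letters. After conjugating $K$ in $G^+$, a maximal compact subgroup $K_c$ of $K$ lies in $S_c^+$. Then $G/K$ is homotopy equivalent to $L_c/K_c$.

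Since $\f c$ is abelian, $[\f s^+,\f s^+]$ is the image of $[\f s,\f s]$. So the compact semisimple algebra $[\f s_c^+,\f s_c^+]$ is isomorphic to a subalgebra of $[\f s,\f s]\subset\f k$. Therefore $K_c$ has a semisimple subgroup of dimension $\dim[S_c^+,S_c^+]$, and so $K_c\supset[S_c^+,S_c^+]$. Thus $L_c/K_c\to L_c/S_c^+$ is a principal bundle whose group is the torus $S_c^+/K_c$.

The converse is Proposition \ref{torus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $M$ is compact, so is $M_o$. Homotopy equivalent closed manifolds have the same dimension, as their homology with coefficients in $\mathbb Z/2$ shows. So $M_o=M$, and $M$ is locally homogeneous by Proposition \ref{core}.

The examples come from Proposition \ref{compex}, by changing the sign of the metric and multiplying by flat tori.
\end{proof}

\section{2nd-symmetric spaces of arbitrary signature}\label{s5}

In this section $k=2$. We write $o=(R,Q)$, so that $\mc O=\{(R+Q_Z,Q):Z\in V\}$. The group $H$ fixes $Q$, and $Q_Z(X,Y)\in\f h$ by Lemma \ref{levi}. Separating the degrees in $Z$ in \eqref{e2} gives
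\begin{equation}\label{k2}
Q_{R(X,Y)Z}=-Q_Z(X,Y)\cdot R,\qquad Q_{Q_Z(X,Y)Z}=0 .
\end{equation}
Let $V_{\f g}$ be the projection of $\f g$ to $V$. The first identity says that $(R(X,Y)Z,-Q_Z(X,Y))\in\f g$. Hence
\begin{equation}\label{Vg}
R(V,V)V\subset V_{\f g}.
\end{equation}

\subsection{Reduction to a semisimple base}\label{s51}

\begin{lema}\label{nil}
$Q_Z(X,Y)\in\f u$ for all $X,Y,Z$.
\end{lema}

\begin{proof}
Let $V^Q=\{Z:Q_Z=0\}$, $D=(V^Q)^\perp$ and $\mc N=D\cap V^Q$. These subspaces are $H$-invariant, and $\mc N^\perp=V^Q+D$. Fix $X,Y$ and put $q(Z;T,T')=\la Q_Z(X,Y)T,T'\ra$. By pair symmetry and the second Bianchi identity, the cyclic sum of $q$ vanishes.

Let $d\in D$. Polarizing the second identity in \eqref{k2} gives
\[
q(Z;T,d)=-q(T;Z,d).
\]
Combined with the cyclic identity, this yields
\[
2q(Z;T,d)=-q(d;Z,T).
\]
We claim that $q(Z;T,T')=0$ in each of the following cases.
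\begin{itemize}
\item $T'\in\mc N$. This follows from the second formula.
\item $T,T'\in V^Q$. This follows from the cyclic identity.
\item $T\in V^Q$ and $T'\in D$. This follows from the first formula.
\item $T=d'$ and $T'=d$ both lie in $D$. The second formula gives $2q(d';Z,d)=q(d;Z,d')$, and the same with $d$ and $d'$ exchanged. So $q(d';Z,d)=0$, and the first formula applies.
\end{itemize}
Thus $Q_Z(X,Y)$ kills $\mc N$ and maps $\mc N^\perp$ into $\mc N$. The elements of $\f h$ with these two properties form an ideal of nilpotent endomorphisms. By (F3), this ideal lies in $\f u$.
\end{proof}

Consequently the $\f s$-component
\[
r:\Lambda^2V\to\f s\cong\f h/\f u
\]
of $w_0$ is the same for all $w\in\mc O$. It is therefore $H$-equivariant, with $U$ acting trivially on $\f h/\f u$. Its values span an ideal $\f s'$ of $\f s$, and $V_r=\{X:r(X,\cdot)=0\}$ is $H$-invariant. Put $\ol V=V/V_r$.

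\begin{prop}\label{base}
For every $w\in\mc O$, the radical of the Lie triple system $w_0$ is $V_r$. The group $U$ acts trivially on $\ol V$. The bracket $[X,Y]=-r(X,Y)$ makes $\wh{\f l}=\f s\oplus\ol V$ a symmetric Lie algebra, and $\f s'\oplus\ol V$ is a semisimple ideal of it.
\end{prop}

\begin{proof}
By \eqref{e2}, $w_0$ is a Lie triple system. We use the notation of (F2). The algebra $\f d$ projects onto $\f s'$, so it acts completely reducibly on the composition factors of the $H$-module $V$. The ideal $w_0(V_{\rad},V)$ consists of nilpotent endomorphisms, so it kills these factors and lies in $\f u$. Thus $V_{\rad}\subset V_r$. Conversely, the ideal $\f d\cap\f u$ acts trivially on the semisimple system $V/V_{\rad}$, and this gives $V_r\subset V_{\rad}$. We have also shown that the kernel of $\f d$ on $\ol V$ is $\f d\cap\f u$.

It follows that $R$ and each $Q_Z$ induce tensors $\ol R$ and $\ol Q_Z$ on $\ol V$, and that $\ol R$ is semisimple. By the second Bianchi identity, $\ol Q_Z=0$ for $Z\in V_r$. So the space of all $\ol Q_Z$ is a quotient of the $S$-module $\ol V$.

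Let $\bar{\f u}$ be the image of $\f u$ in $\End\ol V$. The elements of $\bar{\f u}$ that kill $\ol R$ are derivations of $\ol R$. They form an ideal of nilpotent endomorphisms in the derivation algebra, so by (F2) they vanish. That is,
\begin{equation}\label{inj}
A\longmapsto A\cdot\ol R\quad\text{is injective on }\bar{\f u}.
\end{equation}
Both $R(X,Y)$ and $r(X,Y)$ kill $o$, so their difference lies in $\f u_o$. By \eqref{inj}, $\ol R(X,Y)$ is the action of $r(X,Y)$ on $\ol V$. Hence $\f s'$ acts faithfully on $\ol V$, as the derivation algebra of $\ol R$. This proves the assertions about $\wh{\f l}$.

It remains to prove that $\bar{\f u}=0$. For $A\in\f u$ we have $A\cdot o\in T_o\mc O$, so $A\cdot R=Q_Z$ for some $Z$. By \eqref{inj}, $\bar{\f u}$ is isomorphic to a subquotient of $\ol V$ as an $\f s'$-module.

Complexify, and decompose $\ol V=\bigoplus\f p_j$ and $\f s'=\bigoplus\f s_j$ as in (F2). For $A\in\bar{\f u}$ we have
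\[
r(AX,Y)+r(X,AY)=0 .
\]
If $X\in\f p_i$ and $Y\in\f p_j$ with $i\ne j$, the two terms lie in $\f s_j$ and $\f s_i$, so both vanish. Hence $A$ preserves each $\f p_i$.

If $\f p_j$ is an irreducible module, $\bar{\f u}$ acts trivially on it by (F3). Otherwise a central element of $\f s_j$ has eigenvalues $\pm1$ on $\f p_j$ and even eigenvalues on $\End\f p_j$. Moreover $\f s_i$, $i\ne j$, acts trivially on $\End\f p_j$ and without fixed vectors on $\f p_i$. So $\End\f p_j$ and $\ol V$ have no common constituent, and again $\bar{\f u}$ acts trivially on $\f p_j$.
\end{proof}

\subsection{The period group}\label{s52}
Let $\wh L$ be the simply connected group of $\wh{\f l}$, and let $\wh S$ be the connected subgroup with Lie algebra $\f s$. It is closed, being the identity component of the fixed group of an involution. So
\[
B=\wh L/\wh S
\]
is a simply connected semisimple symmetric space. Put
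\[
\Lambda=\ker(\wt S\to\wh S)\cong\pi_1(\wh S)\cong\pi_2(B).
\]

By Proposition \ref{base}, the projection $\pi:\f e\to\wh{\f l}$, whose kernel is $V_r\oplus\f u$, satisfies $\pi[\xi,\eta]_w=[\pi\xi,\pi\eta]$ for all $w\in\mc O$. So $\pi\circ(\theta,\omega)$ satisfies the Maurer--Cartan equation on the simply connected manifold $\wt P$. It is therefore the pullback of the Maurer--Cartan form under a unique map
\[
\Psi:\wt P\to\wh L,\qquad\Psi(p_0)=e .
\]
This map is $U$-invariant. It is equivariant for $\wt S\to\wh S$ on the right, and for the homomorphism $G\to\wh L$ induced by $\pi$ on the left. The latter is onto, by \eqref{Vg} and $\f s\subset\f g$.

Hence $\Psi$ is a fiber bundle. Local sections of $G\to\wh L$ give local trivializations that commute with $U$ and $\Lambda$. Since $\pi_1(\wh L)=\pi_2(\wh L)=0$, the fiber $Y=\Psi^{-1}(e)$ is connected and simply connected. It is parallelized by the complete fields $E_\xi$, $\xi\in V_r\oplus\f u$.

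Choose a basis $e_1,\dots,e_d$ of $V_r$ such that the subspaces $V^i=\la e_{i+1},\dots,e_d\ra$ satisfy $\f uV^i\subset V^{i+1}$. Let $\varphi_i^t$ be the flow of $E_{e_i}$.

\begin{lema}\label{tri}
The map $\R^d\times U\to Y$, $(x,a)\mapsto\big(\varphi_d^{x_d}\circ\dots\circ\varphi_1^{x_1}(p_0)\big)a$, is a diffeomorphism.
\end{lema}

\begin{proof}
We prove the analogous statement for every simply connected integral manifold $Y_i$ of $V^i\oplus\f u$ on which these fields are complete, and for every base point. The proof is by descending induction on $i$. For $i=d$, the orbit map $U\to Y_d$ is a covering, hence a diffeomorphism.

On $Y_i$ the form $\theta$ takes values in $V^i$, the form $\omega$ takes values in $\f u$, and $d\theta=-\omega\wedge\theta$. So the $e_{i+1}$-component of $\theta$ is closed, and it is the differential of a function $f$. Since $E_{e_{i+1}}f=1$, the flow $\varphi_{i+1}$ splits $Y_i$ as $\R\times f^{-1}(0)$. Thus the level sets of $f$ are connected and simply connected. They are integral manifolds of $V^{i+1}\oplus\f u$ with complete fields, and each one meets the flow line of $\varphi_{i+1}$ through the base point exactly once.

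Apply the induction hypothesis to each level set at that point. The resulting map is bijective, and its differential is invertible because $f=x_{i+1}+\text{const}$ along it.
\end{proof}

So $U$ acts freely and properly on $Y$ and on $\wt P$. The quotient $\wt P/U\to\wh L$ is a fiber bundle with fiber
\[
F=Y/U\cong\R^d .
\]
The group $\Lambda$ preserves $Y$ and normalizes $U$, so it acts on $F$.

\begin{defn}
The \emph{period group} $\Pi$ is the image of $\Lambda\cong\pi_2(B)$ in the diffeomorphism group of $F$.
\end{defn}

\begin{prop}\label{crit}
The germs defined by $\mc O$ extend to a complete 2nd-symmetric space if and only if $\Pi$ acts freely and properly discontinuously on $F$. In that case the simply connected extension is a fiber bundle over $B$ with fiber $F/\Pi$.
\end{prop}

\begin{proof}
Suppose that $\Pi$ acts in this way. Then $(\wt P/U)/\Lambda$ is a fiber bundle over $\wh L$ with fiber $F/\Pi$. The group $\wh S=\wt S/\Lambda$ acts on it, covering its free and proper action on $\wh L$. So $M=\wt P/\wt H$ is a manifold, and it is a bundle over $B$ with fiber $F/\Pi$.

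The fibers of $\wt P\to M$ are connected, so $M$ is simply connected. The tensor $\la\theta,\theta\ra$ descends to $M$. As in the proof of Theorem \ref{germs}, it is a 2nd-symmetric metric realizing all the points of $\mc O$. Its geodesics are the projections of the flow lines of the fields $E_X$, so it is complete.

Conversely, let $M$ be a complete simply connected extension. By Theorem \ref{germs}, $\wt P$ is the universal cover of a principal $H_0$-bundle over $M$. So $\wt P\to M$ is a principal bundle with group $\wt H/\Delta$, where $\Delta\subset\pi_1(H_0)\subset\wt S$ acts trivially on $\wt P$. In particular $\Delta\subset\Lambda$. Then $\wt P/U\to M$ is a principal bundle with group $\wt S/\Delta$. The discrete subgroup $\Lambda/\Delta$ acts freely and properly on $\wt P/U$, hence on $F$. So $\Pi=\Lambda/\Delta$ has the required property.
\end{proof}

\subsection{Proof of the main Theorem \ref{A}}\label{s53}
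Part (1) is Theorem \ref{germs}(1).

For (2), the subspace $V_r$ defines a parallel distribution. It is canonical, since by Proposition \ref{base} it is the radical of the curvature tensor at each point. The map $\Psi$ descends to a local submersion onto $B$ whose kernel is this distribution. The submersion is affine, because $\Psi$ pulls back the canonical form and the connection form of $B$ to the projections of $\theta$ and $\omega$. Along the fibers the connection reduces to $U$, so their holonomy is unipotent. The period group was constructed in Subsection \ref{s52}.

Part (3) follows from Proposition \ref{crit} and Theorem \ref{germs}(3). The second half of (4) is Proposition \ref{noext}(1).

It remains to prove that every germ extends if $\min(p,q)\le2$. We use induction on the dimension.

\smallskip
\emph{Step 1: reduction to $B=S^2$.} The subspace $V_r^\perp\cong\ol V{}^*$ is fixed pointwise by $U$. It is the sum of the duals $\f p_j^*$ of the real irreducible factors of $\ol V$. These subspaces are $H_0$-invariant. They are mutually orthogonal, because $\f s_j$ acts without fixed vectors on $\f p_j^*$ and trivially on the others. By (F2), each one is either isotropic or nondegenerate.

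If some $\f p_j^*$ is nondegenerate, the germ is a product with a factor tangent to $\f p_j^*$ \cite{Wu}. That factor is locally symmetric by Lemma \ref{nil}, so it extends. The other factor extends by induction.

We may therefore assume that $\mc N=V_r^\perp$ is isotropic. Then $\dim B\le2$. If $\pi_2(B)=0$, Proposition \ref{crit} applies. So we are left with $B=S^2$.

In this case $\f s'=\R s$, where $s$ is central in $\f s$ and rotates $\ol V$ and $\mc N$ with unit speed. The group $\Lambda$ is generated by $\lambda=\exp(4\pi s)$, which acts trivially on $\mc N$. Since $\mc N$ is maximal isotropic, $\mathbb E=V_r/\mc N$ is definite, so $U$ acts trivially on it. Put $\mathbb E_1=s\mathbb E$, so that $\mathbb E=\ker s\oplus\mathbb E_1$.

\smallskip
\emph{Step 2: translations along $\mathbb E_1$.} The form $\theta$ modulo $\mc N$ is closed on $Y$. It is the differential of a $U$-invariant map $y:Y\to\mathbb E$ with $y(p_0)=0$. We regard $y$ as a map on $F$. On each level set of $y$ in $Y$, the form $\theta$ is closed and $\mc N$-valued. Apply Lemma \ref{tri} with a flag passing through $\mc N$. It shows that $y$ is onto and that each fiber of $y$ in $F$ is an affine plane over $\mc N$.

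Choose $X,X'$ with $r(X,X')=s$. Then $R(X,X')-s\in\f u_o$. Both $s$ and $\f u_o$ preserve $V_{\f g}$, and $R(X,X')$ acts trivially on $V/V_{\f g}$ by \eqref{Vg}. So $s$ acts on $V/V_{\f g}$ nilpotently. It also acts semisimply, being central in $\f s$. Therefore $sV\subset V_{\f g}$.

Let $G'$ be the kernel of $G\to\wh L$. It acts on $Y$ preserving $\theta$, so it changes $y$ by translations. Its Lie algebra is $\{(X,A)\in\f m:X\in V_r\}$, and $sV_r\subset V_{\f g}\cap V_r$. Hence these translations include all of $\mathbb E_1$.

\smallskip
\emph{Step 3: the action of $\lambda$.} The element $\lambda$ pulls $\theta$ back to $\lambda^{-1}\theta$. So it changes $y$ into $\lambda^{-1}y+c$ for some $c\in\mathbb E$. It commutes with $G'$, so its linear part is trivial on $\mathbb E_1$, and hence on $\mathbb E$. If $c\ne0$, then $\Pi\cong\mathbb Z$ acts freely and properly discontinuously, and we are done.

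Let $c=0$. Then $\lambda$ acts on the affine plane over $y$ as the translation by a vector $t(y)\in\mc N$. Since $\lambda$ commutes with $G'$, the function $t$ is invariant under translation by $\mathbb E_1$.

Now consider the maps $p\mapsto\exp(-\tau s)\,p\,\exp(\tau s)$, $\tau\in\R$, where the left factor is taken in $G$ and the right one in $\wt S$. They preserve $Y$, fix $p_0$ and commute with $\lambda$. They pull $\theta$ back to $e^{-\tau s}\theta$. Hence
\[
t(e^{-\tau s}y)=e^{-\tau s}t(y).
\]
But $e^{-\tau s}y-y\in\mathbb E_1$, so the left-hand side is $t(y)$. As $s$ has no nonzero fixed vector in $\mc N$, we get $t=0$. So $\Pi$ is trivial, and the germ extends by Proposition \ref{crit}. \qed

\end{document}
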